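# Recognizing unit ball graphs is NP-hard for trees, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every fixed $d\ge2$, it is NP-hard to decide whether a tree is the contact graph of congruent balls in $\mathbb R^d$. The same holds for intersection graphs, and both results hold with a constant gap. This proves the conjecture of Hliněný and Kratochvíl that unit ball contact graphs are NP-hard to recognize in every dimension. For $d=2$ it answers the open questions on penny trees and unit disk trees without a prescribed embedding. The main tool is that trees of nearly optimal packing density can simulate rigid bodies. The value of the optimal density is never needed.

## 1. Introduction

The *intersection graph* of a set of closed balls joins two balls when they meet. It is a *contact graph* if the balls have disjoint interiors. Contact graphs of congruent disks are called *penny graphs*.

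### Previous results

**General graphs.** Recognizing contact graphs of congruent balls in $\mathbb R^d$ was shown NP-hard for $d=2$ by Breu and Kirkpatrick [6], for $d=3,4$ by Hliněný [11], and for $d=8$ and (in outline) $d=24$ by Hliněný and Kratochvíl [12]. Both [11] and [12] conjecture NP-hardness for every $d\ge2$; see also [2, Conjecture 7.6]. Lubiw and Schaefer [14] recently proved $\exists\mathbb R$-completeness for $d=2,3$. They identify the construction of rigid gadgets as the obstacle in higher dimensions. For intersection graphs, hardness in every dimension $d\ge 2$ is due to Kang and Müller [13].

**Trees.** In the plane, NP-hardness is known when the cyclic order of neighbours at each vertex is prescribed. This is due to Bowen et al. [5] for penny graphs and to Bhore et al. [4] for unit disk graphs. Without a prescribed order, Cleve [7] proved hardness for *weak* contact representations, in which non-adjacent disks may touch. Whether it is NP-hard to recognize the trees that are penny graphs, or unit disk graphs, is listed as open in [4, 14].

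### New results

**Theorem A.** *For every $d\ge2$ there is $\varepsilon>0$ such that the following promise problems, whose input is a tree $T$, are NP-hard under polynomial-time many-one reductions.*

1. *Yes: $T$ is the contact graph of balls of diameter 1 in $\mathbb R^d$. No: there is no map $V(T)\to\mathbb R^d$ with adjacent vertices at distance at most $1+\varepsilon$ and all pairs at distance at least 1.*
2. *Yes: $T$ is the intersection graph of balls of diameter 1 in $\mathbb R^d$. No: there is no map $V(T)\to\mathbb R^d$ with adjacent vertices at distance at most $1+\varepsilon$ and non-adjacent pairs at distance at least 1.*

Part 1 proves the Hliněný–Kratochvíl conjecture, even for trees. The case $d=2$ answers both planar questions. The gap shows that hardness persists when the diameters may vary in $[1,1+\varepsilon]$.

Two more consequences follow, with $\oplus$ denoting the join of graphs.

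- Kirkpatrick and Rote showed that $G$ is a unit ball contact graph in $\mathbb R^d$ if and only if $G\oplus K_2$ is a contact graph of balls of arbitrary radii in $\mathbb R^{d+1}$ [12, Proposition 4.5]. So the latter graphs are NP-hard to recognize in every dimension at least 3. This was known in dimensions $3,4,5,9,25$.
- Dewar showed that $G\oplus K_2$ is the contact graph of balls in $\mathbb R^3$ with algebraically independent radii if and only if $G$ is a forest and a penny graph [8, Theorem 1.2]. So these contact graphs are NP-hard to recognize, which proves [8, Conjecture 5.1].

### Method and credit

We adapt an idea from the work of Alegría et al. on unit-length rectangular drawings [1]. Their hardness proof attaches two-state "dominoes" to rigid frames and transmits information through collisions. Our row-by-row induction in Section 6 resembles their uniqueness proof, which shows that each new part of a drawing is forced by the parts already placed.

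We arrange our frames and dominoes as a logic engine [3, 9]. Approximating hinged shapes by trees goes back to [5]. Forcing a shape by counting the vertices near a root appears, on the hexagonal lattice, in [7].

The difficulty is to obtain frames with no cycles, no prescribed embedding and no known optimal packing. Section 3 builds trees that behave like an incompressible fluid tied to a point. Section 4 uses this fluid to make rigid rods, stars and bodies. Section 5 joins the bodies by hinges. The rigidity is only approximate, so the engine in Section 6 has locks that force each row from the previous one and reset the error. Gadgets of constant size then suffice.

## 2. Conventions

Fix $d\ge2$. Put $m=1$ for part 1 of Theorem A and $m=2$ for part 2. We use balls of a small diameter $h$.

A finite set $Y\subset\mathbb R^d$ is an **$h$-tree** if joining its pairs at distance at most $h$ gives a tree and, when $m=1$, all its distances are at least $h$. Let $D$ be $h$ times the graph distance. An *extension* of $Y$ is an $h$-tree containing $Y$.

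A **placement** of an abstract tree is a map $f$ of its vertices into $\mathbb R^d$ such that:

- adjacent vertices are at distance at most $(1+h)h$;
- distinct non-adjacent vertices are at distance at least $h$;
- when $m=1$, adjacent vertices are also at distance at least $h$.

Placements restrict to subtrees and satisfy
$$|f(y)-f(y')|\le(1+h)D(y,y').\tag{1}$$

A **family** consists of an $h$-tree $Y_h$ for each sufficiently small $h>0$. Terms $o(1)$ refer to $h\to0$ and are uniform over vertices and placements.

We often *diagonalize*. Suppose that for every $\eta>0$ there is a family in which certain errors are at most $O(\eta)+o(1)$. Letting $\eta\to0$ sufficiently slowly with $h$ gives one family in which these errors are $o(1)$.

Let $N(s)$ be the largest size of a subset of $[0,s]^d$ with all distances at least 1. This function is monotone, $N(s)\ge s^d$, and $N(ks)\le k^dN(s)$ for positive integers $k$. Hence
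$$\delta:=\lim_{s\to\infty}N(s)/s^d=\inf_{s>0}N(s)/s^d$$
exists and is positive. The **mass** of a set $A$ of vertices is $\mu(A)=|A|h^d/(m\delta)$.

**Lemma 1.** *Let $M$ be compact. Along a sequence $h\to0$, let $f_h$ be placements of trees, and let $A_h$ be vertex sets whose images lie within $o(1)$ of $M$. Then $\limsup\mu(A_h)\le\operatorname{vol}M$.*

*Proof.* Cover a neighbourhood of $M$ by finitely many cubes of total volume at most $\operatorname{vol}M+\eta$. A cube of side $s$ receives at most $mN(s/h)$ vertices. For $m=2$, this follows by counting the two colour classes separately. Let $h\to0$ and then $\eta\to0$. ∎

## 3. Filling regions with trees

We use three operations on an $h$-tree $Y$. Let $z\in Y$, and let $x$ be at distance more than $h$ from $Y$.

**Dropping a point.** Move from $x$ towards $z$ until first reaching a point $y$ at distance $h$ from $Y$, and add $y$. Two distinct spheres meet in a set of dimension at most $d-2$, and the cone from $z$ over that set has measure zero. So after an arbitrarily small perturbation of $x$, the point $y$ has exactly one neighbour, and we obtain an $h$-tree.

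**Adding a spoke.** After dropping $y$, also add the points of $[y,x]$ at distances $h,2h,\dots$ from $y$. They are farther than $h$ from $Y$, so we obtain an $h$-tree. The new path ends within $h$ of $x$.

**Dropping a pair** (only for $m=2$). Choose a very short vector $w\notin Y-Y$. Translate $\{x,x+w\}$ in direction $z-x$ until its distance from $Y$ is first $h$, and add both points. The spheres of radius $h$ centred at the points of $Y$ and of $Y-w$ are distinct. So after perturbing $x$, exactly one edge joins the pair to $Y$, and we again obtain an $h$-tree.

**Lemma 2.** *There is $C=C(d)$ with the following property. Let $Q$ be a closed cube of side $s$. Let $Y_h$ be a family with $\mu(Y_h\cap Q)=o(1)$ that has a vertex in $Q$ farther than $4h$ from $\partial Q$. Then $Y_h$ can be extended by a set $A\subset Q$ such that $\mu(A)\ge s^d-o(1)$ and every point of $A$ is within $D$-distance $Cs$ of $Y_h\cap Q$.*

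*Proof.* Rescale so that $h=1$ and $Q$ has side $S\to\infty$. Fix $0<\eta<1$. Choose $K\ge4$ with
$$(1-2/K)(1+\eta)^2\ge(1+\eta/2)^2,$$
and then a constant $L>12$ that is large in terms of $K$ and $\eta$. The *core* of a cube is the set of its points farther than 4 from its boundary.

*Step 1: a sparse network.* Subdivide $Q$ dyadically until the side lies in $[L,2L)$. We maintain a vertex in the core of every current cube.

Consider a cube $R$ of side $t$ with core vertex $z$. For each of its $2^d$ children in turn, add a spoke from the child's centre towards $z$, unless some vertex is already within distance 1 of that centre. Each child then has a core vertex.

This adds $O(t)$ vertices. They lie in the core of $R$, so their neighbours lie in $R$. Summing over the generations, every new vertex is within $O(S)$ edges of $Y_h\cap Q$. The total number added is
$$\sum_t(S/t)^d\,O(t)=O(S^d/L).$$
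These constants depend only on $d$. Call the resulting tree $Z$.

*Step 2: a dense packing.* In the core of each final cube $R$, of side $\ell$, choose at least $\delta((\ell-9)/(1+\eta))^d$ points with mutual distances at least $1+\eta$. Discard the points within distance $K$ of $Z\cap Q$. Over all cubes, at most $(2K+1)^d|Z\cap Q|$ points are discarded. For large $L$, at least $(1-O(\eta)-o(1))\delta S^d$ remain.

Within $R$, take its core vertex $z$ as origin, and process the remaining points in order of increasing norm. From each, drop a point (if $m=1$) or a pair (if $m=2$) towards $z$. Use perturbations and vectors $w$ of length at most $\eta/10$.

We must check that each drop starts farther than 1 from all existing vertices. This is clear for $Z$ and for vertices outside $R$. Let $x$ precede $x'$ in $R$, and write $a=|x'|\ge b=|x|\ge K$. For $0\le\lambda\le1$,
$$|x'-\lambda x|^2=(a-\lambda b)^2+\lambda\bigl(|x'-x|^2-(a-b)^2\bigr).$$
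Both terms are nonnegative. If $\lambda\le1-2/K$, the first is at least 4. Otherwise their sum is at least $\lambda|x'-x|^2\ge(1+\eta/2)^2$. Thus $x'$ is at distance at least $1+\eta/2$ from the whole segment $[z,x]$. The perturbations and the vectors $w$ cost at most $2\eta/5$, so the drop is allowed.

The dropped points stay farther than 3 from $\partial R$, and there are $O(L^d)$ of them in $R$. Each is therefore within $O(L^d)$ edges of $Z\cap R$, which is at most $S$ for small $h$. Undo the scaling and diagonalize over $\eta$. ∎

### Following a geometric tree

A *geometric tree* $\Sigma\subset\mathbb R^d$ is a finite tree embedded with straight edges. Let $d_\Sigma$ be its path metric. A family **follows** $\Sigma$ if there are maps $\pi:Y_h\to\Sigma$ with $o(1)$-dense image such that
$$|y-\pi y|=o(1),\qquad D(y,y')\le d_\Sigma(\pi y,\pi y')+o(1).$$
Such a family has mass $o(1)$, by Lemma 1 applied to the identity placement.

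Suppose a segment $[a,b]$ meets $\Sigma$ only at $a$. Add a spoke from $b$ towards a vertex tending to $a$. Its point of attachment is within $o(1)$ of both $\Sigma$ and $[a,b]$, so it tends to $a$. The extension therefore follows $\Sigma\cup[a,b]$. In particular, starting from one point, every geometric tree is followed by some family.

Let $Y_h$ follow $\Sigma$, and let $Y_h^+$ extend it. Take placements $f_h$ of $Y_h^+$ along any sequence $h\to0$. By (1) and the Arzelà–Ascoli argument, after translating and passing to a subsequence there is a map $g:\Sigma\to\mathbb R^d$ with
$$f_h(y)=g(\pi y)+o(1)\quad(y\in Y_h),\qquad |g(a)-g(b)|\le d_\Sigma(a,b).$$
We call $g$ a **limit map** of $Y_h^+$.

**Lemma 3.** *Let $Y_h$ follow $\Sigma$. Let $P_1,\dots,P_k$ be pairwise disjoint open convex sets, called cells, with $P_i\subset B(c_i,r_i)$ and $c_i\in\Sigma\cap\overline{P_i}$. Suppose that $(c_i,x]$ misses $\Sigma$ for almost every $x\in P_i$. Then there is an extension, all of whose vertices are within $D$-distance $\max_i r_i+o(1)$ of $Y_h$, whose limit maps satisfy*
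$$\operatorname{vol}\bigcup_{i\in I}B(g(c_i),r_i)\ \ge\ \sum_{i\in I}\operatorname{vol}P_i\qquad\text{for all }I\subset\{1,\dots,k\}.\tag{2}$$

*Proof.* Choose vertices $v_i\in Y_h$ tending to $c_i$, and fix $\eta>0$. In $P_i\setminus\Sigma$, choose finitely many disjoint closed cubes of side at most $\eta$ and total volume at least $\operatorname{vol}P_i-\eta$.

In each cube choose an interior point $x$ such that $(c_i,x]$ misses $\Sigma$, using distinct rays from $c_i$. These half-open segments lie in their cells and are pairwise disjoint. Add them to $\Sigma$, and extend $Y_h$ by spokes to follow the enlarged tree.

The spokes for $P_i$ lie within $D$-distance $r_i+o(1)$ of $v_i$. For small $h$, the cubes chosen in $P_i$ contain no other vertices. Fill all cubes by Lemma 2 and diagonalize over $\eta$.

The added vertices now form disjoint sets $A_i$, where $A_i$ has mass at least $\operatorname{vol}P_i-o(1)$ and lies within $D$-distance $r_i+o(1)$ of $v_i$. By (1), the images of $A_i$ lie within $o(1)$ of $B(g(c_i),r_i)$. Lemma 1 gives (2). ∎

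## 4. Rigid bodies

A family following $\Sigma$ is **rigid on** $A\subset\Sigma$ if all its limit maps preserve Euclidean distances on $A$.

We use the following form of diagonalization, called *thinning*. Suppose that for every $\eta>0$ we have:

- a geometric tree $\Sigma'\supset\Sigma$ lying within path distance $O(\eta)$ of $\Sigma$;
- a family following $\Sigma'$;
- an extension, lying within $D$-distance $O(\eta)+o(1)$ of that family, whose limit maps preserve distances up to $O(\eta)$ on each of finitely many given subtrees of $\Sigma$.

Then some family follows $\Sigma$ and is rigid on each of those subtrees. Indeed, map each added vertex to a $D$-nearest old vertex, apply $\pi$, and retract $\Sigma'$ onto $\Sigma$. By (1), all errors are $O(\eta)+o(1)$, so we may diagonalize.

A *star* is a union of finitely many segments, its *arms*, that leave the origin in distinct directions.

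**Lemma 4.** *Every star is followed by a family that is rigid on each arm.*

*Proof.* We first describe a gadget along a line with unit direction $e$.

*The gadget.* Put
$$\beta=\tfrac12\sqrt{(d-2)/d}\quad(d\ge3),\qquad \beta=\tfrac14\quad(d=2),\qquad r=\sqrt{\beta^2+\tfrac14}.$$
Choose unit vectors $u_1,\dots,u_d\perp e$ with pairwise inner products $-1/(d-1)$. At each point $w_k=ke$, for $0\le k\le n$, attach $d$ segments ending at the points $w_k+\beta u_i$. Define
$$B_k=B(w_k,r),\qquad B_{k,i}=B(w_k+\beta u_i,\tfrac12).$$
Regard these balls as the nodes of a tree, in which $B_k$ is adjacent to $B_{k\pm1}$ and to the $B_{k,i}$.

The sphere $\partial B_k$ crosses $\partial B_{k\pm1}$ in the hyperplane $\langle x-w_k,e\rangle=\pm\frac12$. It crosses $\partial B_{k,i}$ in the hyperplane $\langle x-w_k,u_i\rangle=\beta$. These hyperplanes cut off *polar caps* of angular radius $\theta$ and *side caps* of angular radius $\varphi$, where
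$$\cos\theta=\sin\varphi=\frac1{2r},\qquad \theta+\varphi=90^\circ.$$
For $d\ge3$ we have $\cos2\varphi=-1/(d-1)$, and for $d=2$ we have $2\varphi<180^\circ$. So the caps of $B_k$ have disjoint interiors.

The cells are the interiors of the following convex sets:

- $B_k$ with the solid caps of its neighbours removed, with centre $w_k$ and radius $r$;
- the half of $B_{k,i}$ on which $\langle x-w_k,u_i\rangle\ge\beta$, with centre $w_k+\beta u_i$ and radius $\frac12$.

Cells with different $k$ are separated by the polar hyperplanes. Cells with the same $k$ are separated by the side hyperplanes. To see this, note that the base of the $i$-th half-ball is the base of the $i$-th side cap, and moving from it in direction $u_i$ decreases $\langle x,u_j\rangle$ for $j\ne i$. The segments meet each cell only along rays from its centre. Thus Lemma 3 applies.

*The volume bound is tight.* Let $v_{\rm pol}$ and $v_{\rm side}$ be the volumes of the two kinds of solid cap. Then
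$$\operatorname{vol}(B_k\setminus B_{k\pm1})=\operatorname{vol}B_k-2v_{\rm pol},\qquad \operatorname{vol}(B_{k,i}\setminus B_k)=\tfrac12\operatorname{vol}B_{k,i}-v_{\rm side}.$$
Root the tree of balls at any $B_k$ with $0<k<n$. The total volume of the cells is then exactly
$$\operatorname{vol}B_k+\sum_{B\ne B_k}\operatorname{vol}(B\setminus\operatorname{parent}(B)).\tag{3}$$

Now move the centres by a limit map $g$. The union of the moved balls is covered by the moved root and the differences "moved ball minus moved parent". Adjacent centres have not moved apart. So each difference has at most its original volume, and strictly less if the two centres have moved closer.

By (2), the union has volume at least (3). Hence all distances between adjacent centres are preserved. Moreover:

> (∗) No two neighbours of the root overlap in positive volume outside the root.

In particular, their open caps on the root sphere are disjoint.

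*The line stays straight.* Let $e_+,e_-,u'_1,\dots,u'_d$ be the unit directions from the moved root to its neighbours.

Let $d\ge3$. Disjointness of the caps gives $\langle u'_i,u'_j\rangle\le-1/(d-1)$, so $|\sum_iu'_i|^2\le0$. Equality holds throughout, so the $u'_i$ form a regular simplex that spans a hyperplane and has sum zero. Disjointness also gives $\langle e_\pm,u'_i\rangle\le0$ for all $i$. Hence $e_+$ and $e_-$ are both normal to that hyperplane. They are distinct, so they are opposite.

Let $d=2$. The four caps tile the circle, since $4\theta+4\varphi=360^\circ$. If the two polar caps were consecutive, the angle between $e_+$ and $e_-$ would be $2\theta$. The midpoint of $g(w_{k-1})$ and $g(w_{k+1})$ would then be at distance $\sin\theta$ from both points, and at distance $\cos\theta$ from $g(w_k)$. But
$$\sin\theta=1/\sqrt5\ <\ r=\sqrt5/4\ <\ \cos\theta=2/\sqrt5,$$
which contradicts (∗). So polar and side caps alternate, and again $e_+=-e_-$.

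Thus $|g(w_n)-g(w_0)|=n$. Since $g$ does not increase path lengths, it is isometric on $[w_0,w_n]$.

*The star.* On each arm, place a scaled gadget covering all but an initial segment of length $\eta$. Take $n$ so large that all its balls have radius at most $\eta$ and avoid the other arms and their gadgets. Apply Lemma 3 to all the cells together, and use (2) for each gadget separately. Every limit map preserves distances along each arm up to $O(\eta)$. Thinning completes the proof. ∎

Call a star *admissible* in the following cases:

- $d=2$, and it has at least five arms, in equally spaced directions;
- $d\ge3$, no two arms are opposite, and the origin is interior to the convex hull of the directions.

The directions of an admissible star can be arbitrarily dense in the unit sphere.

**Lemma 5.** *Every admissible star $\Sigma$ is followed by a family that is rigid on $\Sigma$.*

*Proof.* Let the arms have unit directions $u_1,\dots,u_n$, and start with the family of Lemma 4.

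For $d\ge3$, let $\alpha_{ij}$ be the angle between $u_i$ and $u_j$. For $d=2$, put $\gamma=360^\circ/n$, and let $\alpha_{ij}$ be $\gamma$ for consecutive arms and $3\gamma/2$ for all other pairs.

For each pair $i<j$, take as cells the two open balls of radius $t_{ij}\sin(\alpha_{ij}/2)$ centred at $t_{ij}u_i$ and $t_{ij}u_j$. They are disjoint, and their closures avoid the origin. Choose the numbers $t_{ij}\le\eta$ small, and decreasing so rapidly that balls of different pairs are disjoint.

The visibility hypothesis of Lemma 3 holds. For $d\ge3$, the cone over $\Sigma$ from any point has measure zero. For $d=2$, each ball has angular radius at most $3\gamma/4$ as seen from the origin, so it meets only its own arm.

Apply Lemma 3. Every limit map has the form $g(tu_i)=g(0)+tu'_i$ with unit vectors $u'_i$. By (2), the two moved balls of each pair have disjoint interiors. So the angle between $u'_i$ and $u'_j$ is at least $\alpha_{ij}$.

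For $d=2$, the $u'_i$ must be equally spaced, and only originally consecutive directions can be consecutive. Hence $g$ is an isometry.

For $d\ge3$, choose $\lambda_i>0$ with $\sum\lambda_iu_i=0$. Then
$$0\le\sum_{i,j}\lambda_i\lambda_j\langle u'_i,u'_j\rangle\le\sum_{i,j}\lambda_i\lambda_j\langle u_i,u_j\rangle=0,$$
and the middle inequality holds term by term. So all inner products are preserved, and $g$ is an isometry. Thinning completes the proof. ∎

A **body** is a compact set $\Omega$ with a *centre* $c$ such that $c+\lambda(\Omega-c)\subset\operatorname{int}\Omega$ for $0\le\lambda<1$. A family **simulates** $\Omega$ if:

- $Y_h\to\Omega$ in Hausdorff distance;
- $\mu(Y_h)\ge\operatorname{vol}\Omega-o(1)$;
- every placement of $Y_h$ is within $o(1)$, at every vertex, of an isometry of $\mathbb R^d$.

**Theorem B.** *Every body is simulated by a family of trees.*

*Proof.* Put the centre at the origin and fix $\eta>0$. Choose finitely many disjoint closed cubes in $\Omega$, of side at most $\eta$, whose union is $\eta$-dense in $\Omega$ and has volume at least $\operatorname{vol}\Omega-\eta$. Choose an admissible star whose arms run to $\partial\Omega$ and which meets the interior of every cube.

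Take the family of Lemma 5 and fill the cubes by Lemma 2. Every added vertex is within $D$-distance $C\eta$ of the rigid family. By (1), placements preserve all distances up to $O(\eta)+o(1)$. After diagonalizing, they preserve all distances up to $o(1)$.

After translation, any sequence of such placements has a subsequence converging uniformly to a distance-preserving map on $\Omega$. That map extends to an isometry of $\mathbb R^d$, which gives the third property. ∎

## 5. Hinges

A *lattice cube* is an axis-parallel unit cube centred at an integer point. An **assembly** is a finite tree whose nodes are lattice cubes, with repetitions allowed. Adjacent nodes share a facet, and different edges at a node use different facets.

The edges are called *joints*, and each has a group $\Gamma$. For a *fixed joint*, $\Gamma=\{\mathrm{id}\}$. For a *mirror joint*, $\Gamma=\{\mathrm{id},\sigma\}$, where $\sigma$ is a specified reflection in a hyperplane $x_i=\text{const}$ containing both cube centres.

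A **state** assigns an isometry $\phi_P$ to each node $P$, with the identity at a chosen root, such that $\phi_P^{-1}\phi_Q\in\Gamma$ at every joint $PQ$. These isometries preserve the lattice. The state is **legal** if the moved cubes are distinct.

### The pieces

For each joint, choose a $(d-1)$-simplex $b_1\dots b_d$ in the relative interior of the common facet, with the facet's centre in its relative interior. We impose the following conditions.

- At a fixed joint, the $b_i$ have distinct distances from the facet's centre.
- At a mirror joint, $\sigma$ exchanges $b_1,b_2$ and fixes the other vertices. The distances are distinct except for those of $b_1,b_2$.

To obtain the second kind, take a generic $(d-2)$-simplex around the centre in the part of the facet fixed by $\sigma$, and split one vertex into two mirror images.

Let the *port* $p$ lie on the segment between the two cube centres, at a small distance $\tau>0$ from the facet. Remove the simplex $\Delta=pb_1\dots b_d$ from the cube containing it, and give it to the other cube. Doing this at all joints, and taking closures, turns the cubes into **pieces**.

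We fix one choice for each kind and orientation of joint. So there are finitely many shapes of piece up to translation. For small $\tau$, the simplices at a cube are disjoint, and the cube's centre lies strictly on the inner side of every boundary facet of its piece. Each piece is then a body with that centre. Since $\Gamma$ preserves $\Delta$, the pieces have disjoint interiors in every legal state.

**Lemma 6.** *At a joint, let $P$ be the piece that receives $\Delta$, and let $Q$ be the other piece. If an isometry $g$ fixes $p$ and $\operatorname{vol}(gP\cap Q)=0$, then $g\in\Gamma$.*

*Proof.* Near $p$, the piece $P$ is the simplicial cone $\Lambda$ with edge rays $pb_i$, and $Q$ is the closure of its complement. Thus $g\Lambda\subset\Lambda$. The solid angles are equal, so $g\Lambda=\Lambda$, and $g$ permutes the edge rays.

Suppose that $g$ maps $pb_i$ into a strictly longer edge $pb_j$. Then $g(b_i)$ is in the relative interior of that edge, and $Q$ occupies at least half of a small ball around it. But $P$ occupies more than half of a small ball around $b_i$, namely a half-ball and part of $\Delta$. So $gP$ and $Q$ overlap, a contradiction.

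The permutation therefore preserves edge lengths. So $g$ acts on the vertices of $\Delta$ as an element of $\Gamma$, and this determines $g$. ∎

**Lemma 7.** *Each shape of piece is simulated by a family that contains its ports and has the following property. For an assembly, let $T_h$ be the abstract tree formed from one copy for each piece by identifying the two port vertices at each joint. There is $h_0>0$, independent of the assembly, such that if $h<h_0$ and the assembly has a legal state, then $T_h$ is the graph of an $h$-tree.*

*Proof.* Fix $\lambda<1$ close to 1. Put the centre of a piece $P$ at the origin, and simulate $\lambda P$ by Theorem B.

For each port $p$, add a spoke from a point within $h^2$ of $p$ towards a vertex tending to $\lambda p$. The segment $[\lambda p,p]$ meets $\lambda P$ only at $\lambda p$, so the spoke converges to this segment.

Truncate the spoke at a vertex $z$ with $8h\le|z-p|\le10h$. Join $z$ to $p$ by two segments of length $5h$, each divided into five edges. The base angles of this isosceles triangle are at most $\arccos(4/5)<37^\circ$. For small $h$, every edge of the resulting *stem* is therefore within $45^\circ$ of the direction of $p$. Non-consecutive stem vertices are more than $h$ apart, so we still have an $h$-tree.

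These trees converge to
$$P^\lambda=\lambda P\cup\bigcup_p[\lambda p,p],$$
which lies in the interior of $P$ except for the ports.

Move the trees according to a legal state. A neighbourhood of each port is covered by its two pieces, so no third piece contains it. Hence the moved sets $P^\lambda$ and $Q^\lambda$ are disjoint unless $PQ$ is a joint, and then they meet only at its port. The two stems approach that port from opposite sides, so together they form an induced path.

Nearby pieces have only finitely many shapes and relative positions. Thus there are no unwanted adjacencies once $h$ is below a threshold depending only on $\lambda$.

The stems have $D$-length $O(1-\lambda)+o(1)$. Let $\lambda\to1$ slowly enough to diagonalize and to respect these thresholds. The resulting families simulate the pieces. ∎

For a placement $f$ of $T_h$, choose isometries $g_P$ that approximate $f$ on each piece $P$ to within $o(1)$. Closeness of isometries is always measured on a ball of fixed radius around the pieces concerned.

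**Lemma 8.** *Uniformly over all assemblies and placements:*

1. *$\operatorname{vol}(g_PP\cap g_QQ)=o(1)$ for distinct pieces $P,Q$;*
2. *at every joint $PQ$, the isometry $g_P^{-1}g_Q$ is within $o(1)$ of an element of $\Gamma$.*

*Proof.* Suppose that the first claim fails along a sequence $h\to0$. Pass to a subsequence in which the two shapes are fixed, $g_P$ is normalized to the identity, and $g_Q$ converges. The two trees share at most one vertex, so their union has mass at least $\operatorname{vol}P+\operatorname{vol}Q-o(1)$. Its image approaches a compact set of strictly smaller volume. This contradicts Lemma 1.

At a joint, $g_P^{-1}g_Q$ moves the port by $o(1)$. Any subsequential limit fixes the port and, by the first claim, gives zero overlap. It lies in $\Gamma$ by Lemma 6. ∎

## 6. Proof of Theorem A

We reduce from SET SPLITTING, which is NP-complete [10]. Given $F_1,\dots,F_q\subset\{1,\dots,n\}$, it asks for signs $s_1,\dots,s_n\in\{\pm1\}$ such that every $F_j$ contains indices of both signs.

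### The construction

Identify lattice cubes with their centres $x=(x_1,x')\in\mathbb Z\times\mathbb Z^{d-1}$. Define the following sets of cubes.

- The **key** is $\{|x_1|\le3,\ x'=0\}\cup\{4\le|x_1|\le6,\ \|x'\|_\infty\le1\}$. Its two end blocks are its *heads*.
- The **socket** is $\{|x_1|\le5,\ \|x'\|_\infty\le2\}$ minus the keys translated by $\pm8e_1$. The removed cubes are those with $2\le|x_1|\le4$ and $\|x'\|_\infty\le1$, and the two cubes $\pm5e_1$.
- The **mast** is $\{te_2:|t|\le3\}$.
- The **right flag** is $\{te_1\pm3e_2:1\le t\le4\}$. The **left flag** is its mirror image in $x_1=0$.

Let $\rho_1,\rho_2$ negate the first and second coordinate, respectively. The key, socket and mast are invariant under both. Each flag is invariant under $\rho_2$.

For $0\le i\le n+1$ and $-q\le j\le q$, put a **tile** at $8ie_1+7je_2$. It consists of the mast, a key (for even $i$) or socket (for odd $i$), and flags as follows.

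- Tiles with $j=0$ have no flags.
- Tiles with $j\ne0$ and $i\in\{0,n+1\}$ have both flags.
- Every other tile has a right flag, unless $j>0$ and $i\in F_j$, in which case it has none.

The cubes of each tile are connected through facets. Join them by a spanning tree of fixed joints. Join different tiles by two kinds of mirror joint.

- Between $(i,j)$ and $(i,j+1)$, join the adjacent ends of the masts. The mirror is $x_1=8i$.
- Between $(i,0)$ and $(i+1,0)$, join the outermost cube of the head on the $x_1$-axis to the socket cube just beyond it. The mirror is $x_2=0$.

This is an assembly with $O(nq)$ cubes. Root it in tile $(0,0)$.

A state flips each column $i\ge1$ independently, moving tile $(i,j)$ to position $(i,s_ij)$ for a sign $s_i$. It also chooses, independently, the side to which each single flag points. The only possible collision is between a right flag at position $(i,k)$ and a left flag at $(i+1,k)$. Relative to the first tile, both contain the cube $4e_1+3e_2$.

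Each row $k\ne0$ has $n+1$ gaps between tiles, and the two end tiles occupy the first and last gap. If all $n$ inner tiles have flags, a collision is unavoidable. If one has no flag, all other inner flags can point towards it without collision.

For $j>0$, row $j$ has a flagless inner tile exactly when some $i\in F_j$ has $s_i=1$. Row $-j$ has one exactly when some $i\in F_j$ has $s_i=-1$. Hence **a legal state exists if and only if the instance is positive.**

By Lemma 7, for small $h$ every positive instance gives a tree $T_h$ that is the graph of an $h$-tree. It remains to prove the converse, with a threshold for $h$ that does not depend on the instance.

### The lock

Let $H=[3.5,6.5]\times[-1.5,1.5]^{d-1}$ be the right head of the key at the origin. Let $W$ be the union of the cubes of the socket at $8e_1$.

**Lemma 9.** *If an isometry $g$ moves every vertex of $H$ by at most $1/2$ and $\operatorname{vol}(gH\cap W)=0$, then $g$ is the identity.*

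*Proof.* Every point within $1/2$ of a vertex of $H$ lies in $H$ or in the interior of $W$. So all vertices of $gH$ lie in $H$. By convexity and equality of volumes, $gH=H$. Thus $g$ permutes the vertices of $H$, and the bound on the displacement forces it to fix them. ∎

### A placement gives a legal state

Let $f$ be a placement of $T_h$. All errors below are uniform in the instance. Let $X$ and $V$ be the translations by $8e_1$ and $7e_2$. Put $\|g\|=\max_{|x|\le1}|g(x)-x|$, and write $g\approx g'$ if $\|g^{-1}g'\|=o(1)$.

Describe each tile in coordinates centred at that tile. A tile has a bounded number of pieces, connected by fixed joints. So by Lemma 8, a single isometry $g_{ij}$ approximates $f$ on tile $(i,j)$, and distinct moved tiles overlap in volume $o(1)$. The mirror joints give
$$g_{ij}^{-1}g_{i,j+1}\approx V\text{ or }V\rho_1,\qquad g_{i0}^{-1}g_{i+1,0}\approx X\text{ or }X\rho_2.$$

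These alternatives specify a state, which we show to be legal. In it, tile $(i,j)$ lies at some position $(i,k)$ and is reflected by some $\gamma_{ij}\in\langle\rho_1,\rho_2\rangle$. Put $G_{ik}=g_{ij}\gamma_{ij}^{-1}$. Then
$$G_{ik}^{-1}G_{i,k+1}\approx V,\qquad G_{i0}^{-1}G_{i+1,0}\approx X.\tag{4}$$

Fix $i$. The misalignment of columns $i$ and $i+1$ in row $k$ is
$$E_k=G_{ik}^{-1}G_{i+1,k}X^{-1}.$$
By (4), $\|E_0\|=o(1)$. Since $X$ and $V$ commute, (4) also gives $E_{k\pm1}\approx V^{\mp1}E_kV^{\pm1}$ whenever $\|E_k\|\le1$. So there is a constant $C'$ such that
$$\|E_k\|\le1\quad\Longrightarrow\quad\|E_{k\pm1}\|\le C'\|E_k\|+o(1).\tag{5}$$

In a row $k\ne0$, one of the two tiles contains a full head and the other contains the matching full socket. Their images overlap in volume $o(1)$.

Choose a constant $\kappa\in(0,1)$ so small that, if $\|E\|\le\kappa$, both $E$ and $E^{-1}$ move the vertices of that head by at most $1/2$. On the compact set $\{E:\|E\|\le\kappa\}$, the overlap of head and socket is a continuous function of the misalignment. By Lemma 9 or its mirror image, it vanishes only at the identity. Therefore
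$$k\ne0,\ \ \|E_k\|\le\kappa\quad\Longrightarrow\quad\|E_k\|=o(1).\tag{6}$$

Let $\omega=\omega(h)\to0$ bound $\|E_0\|$ and the $o(1)$ terms in (5) and (6). Take $h$ so small that $(C'+1)\omega\le\kappa$. If $\|E_k\|\le\omega$, then (5) bounds the misalignment in the next row by $\kappa$, and (6) reduces that bound to $\omega$. By induction outward from row 0,
$$\|E_k\|\le\omega\quad\text{for all }i\text{ and }k.$$

Suppose that the state had colliding flags at $(i,k)$ and $(i+1,k)$. Let $R$ be the lattice cube centred at $4e_1+3e_2$. The two moved tiles would contain $G_{ik}R$ and $G_{ik}E_kR$, which overlap in volume $1-o(1)$. But distinct moved tiles overlap in volume $o(1)$. So for all sufficiently small $h$ the state is legal, and the instance is positive.

### Conclusion

Fix one $h$, depending only on $d$, that is small enough for both directions and both values of $m$. Lemma 7 supplies finitely many finite trees with marked ports, which are built into the reduction as constants. The reduction glues $O(nq)$ copies of them, so it runs in polynomial time.

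Now rescale by $1/h$. A positive instance gives a unit ball contact tree when $m=1$, and a unit ball intersection tree when $m=2$. A negative instance gives a tree with no placement. This is Theorem A with $\varepsilon=h$. ∎

**Remark.** The proof gives no explicit value of $\varepsilon$. It does not determine whether these recognition problems for trees lie in NP or are $\exists\mathbb R$-hard.
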